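\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vst}{\vspace{3mm}}

\title{Odd Cycles and Monotone Contention Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study monotone contention resolution for matchings in general graphs. On bipartite graphs the optimal guarantee at load $b$ is a known function $\beta(b)$, with $\beta(1)\approx 0.4762$ \citep{bz}. On general graphs the best known guarantee at full load was $0.4326$, and it was open whether the bipartite value can be reached. The answer depends on the load. For $b\le 2/3$ the optimal guarantee is \textit{exactly} $\beta(b)$. For $b$ near $1$, including $b=1$, it is \textit{strictly smaller}. At every load it is at least $\beta(b)-0.0032$, which gives $0.473$ at full load.

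The scheme rests on an approximate characterization of the matching polytope: the degree constraints become sufficient once each edge is scaled by a factor that depends on the shortest odd cycle through it. At low loads the cost of this scaling can be recovered in full. At full load it cannot, because monotonicity imposes a cost for odd cycles of every length, and these costs sum like the harmonic series.
\end{abstract}

\newpage

In a contention resolution problem, a designer receives a random set of requests and can grant only some of them. Suppose that the requests are the edges of a graph, and that those granted must form a matching. Each edge $f$ is active independently with probability $x_f$. The \textit{load}, which bounds the expected number of active edges at a vertex, is $b\le 1$. The designer observes the active edges and chooses a lottery over matchings among them.

What matters to an edge is its \textit{interim allocation}, the probability that it is chosen given that it is active. A scheme is $c$-balanced if every interim allocation is at least $c$. Finding the best $c$ is thus a question of interim realizability, in the sense of \cite{border}, with two types per unit. In many applications the scheme must also be \textit{monotone}: no request may benefit from the arrival of others. Monotonicity is what allows schemes for different constraints to be combined, and to be used with submodular objectives \citep{cvz}.

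\cite{bz} solve the monotone problem for bipartite graphs. The optimal guarantee is
\begin{equation}\label{eq:beta}
\beta(b):=\E\left[\frac{1}{1+\max\{X,Y\}}\right],\qquad X,Y \text{ independent Poisson}(b),
\end{equation}
and $\beta(1)=0.47622\ldots$ For general graphs they obtain $0.4326$ at $b=1$, which to my knowledge is still the best monotone guarantee. Their results leave open where in the interval $[0.4326,\,0.4763]$ the optimum lies, and in particular whether odd cycles cost anything at all.

I establish two results. The first is a monotone scheme for all graphs that is $\beta(b)$-balanced, and hence optimal, whenever $b\le 2/3$, and that is $(\beta(b)-0.0032)$-balanced at every load (Theorem \ref{thm:main}). At full load the guarantee is $0.473$. The second is that no monotone scheme attains $\beta(b)$ on all graphs when $b$ is close to $1$ (Theorem \ref{thm:gap}). So general matchings are exactly as easy as bipartite matchings at low loads, and strictly harder at full load. I do not find the exact optimum for $b>2/3$; there it is determined only to within $0.0032$.

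The method resembles an idea of \cite{vs}. When the exact description of a realizable set is hard to use, he works with a simple system of necessary inequalities, and finds state by state a scaling under which they become sufficient. Here the simple system consists of the degree constraints. A uniform scaling would lose a third of the guarantee, so I let the factor vary with the edge and the state (Proposition \ref{prop:approx}). The factor is one unless the edge lies on an odd cycle, and most of the work goes into showing that the remaining loss can be paid for.\footnote{Three further ingredients come from \cite{bz}: describing a scheme by its marginals, replacing active edges by Poisson counts, and dividing by the larger of two degrees. The odd-cycle discount, the surplus that pays for it, and the separation in Theorem \ref{thm:gap} are new.}

\section{Model}

Let $G=(V,E)$ be a finite graph. Parallel edges are allowed and loops are not. The \textit{matching polytope} $P(G)$ is the convex hull of the indicator vectors of matchings. Fix a load $b\in(0,1]$ and a point $x\in bP(G)$. The \textit{state} is the set $R\subseteq E$ of active edges, which contains each $f$ independently with probability $x_f$.

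A \textit{scheme} assigns to each $R\subseteq E$ a vector $q(R)\in P(G)$ that vanishes outside $R$. These are the marginals of a lottery over matchings in $R$. The scheme may depend on $G$ and $x$. The interim allocation of an edge with $x_f>0$ is
\[
Q_f:=\E[\,q_f(R)\mid f\in R\,].
\]

\begin{definition}
A scheme is \textit{$c$-balanced} if $Q_f\ge c$ whenever $x_f>0$. It is \textit{monotone} if $q_f(R)\ge q_f(R')$ whenever $f\in R\subseteq R'$.
\end{definition}

Let $c^*(b)$ be the supremum of those $c$ for which every $G$ and every $x\in bP(G)$ admit a monotone $c$-balanced scheme. Two functions appear throughout:
\[
\varphi(t):=\frac{1-e^{-t}}{t}=\int_0^1e^{-ts}\,ds,\qquad
\zeta(t):=\frac{e^{t}-1}{t}=\int_0^1e^{ts}\,ds .
\]
The following cases have been studied.

\vst
\noindent\textit{Example 1: a single item.} If $G$ is a star, at most one request can be granted. The optimal guarantee is $\varphi(b)$, which is $1-1/e$ at full load \citep{cvz}.

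\vst
\noindent\textit{Example 2: bipartite graphs.} The optimal monotone guarantee is $\beta(b)$ \citep{bz}.

\vst
\noindent\textit{Example 3: general graphs.} \cite{gl} obtain $\varphi(2)\approx0.4323$ at full load. \cite{bz} give a monotone $\varphi(2b)$-balanced scheme, and raise the constant to $0.4326$ at $b=1$.

\subsection{Preliminary observations}

I use three standard facts. For a simple graph $H$ and a vertex set $S$, write $H[S]$ for the set of edges inside $S$, and $y(F)=\sum_{f\in F}y_f$.

\vst
\noindent\textbf{Fact 1} \citep{edmonds}. A vector $y\ge0$ lies in $P(H)$ if and only if
\begin{equation}\tag{D}\label{eq:D}
\sum_{f\ni v}y_f\le 1\quad\text{for every vertex }v,
\end{equation}
and $y(H[S])\le(|S|-1)/2$ for every $S$ of odd size.

\vst
\noindent\textbf{Fact 2} \citep{harris,bk}. Suppose that edges are present independently. Two increasing functions of the edge set have non-negative covariance, as do two decreasing functions (Harris). The probability that two increasing events are certified by disjoint sets of present edges is at most the product of their probabilities (BK).

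\vst
\noindent\textbf{Fact 3.} If $N$ is Poisson$(t)$, then $\E[N\,h(N)]=t\,\E[h(N+1)]$ for every $h\ge0$.

\vst
I also need to know how quickly $\beta$ rises as the load falls. Let $\omega(b):=-\beta'(b)-\beta(b)/2$. The next lemma is proved in Appendix \ref{app:beta}.

\begin{lemma}\label{lem:beta}
The functions $\beta$ and $\omega$ are decreasing on $(0,1]$, with $\beta(1)=0.47622\ldots$, $\omega(1)>0.0228$ and $\omega(2/3)>0.09$. For $0\le\delta\le b\le1$,
\[
\varphi(\delta)\,\beta(b-\delta)\ \ge\ \beta(b)+\omega(b)\,\delta+\beta(b)\,\delta^2/24 .
\]
\end{lemma}

\section{The geometry of a single state}

Let $H$ be a simple graph with degrees $d_v$. For an edge $uv$, let $\ell_{uv}$ be the length of the shortest odd cycle through it, with $\ell_{uv}=\infty$ if there is none. Adding edges to $H$ can only raise degrees and lower $\ell_{uv}$. These statistics both limit what a monotone scheme can do and suggest how to build one.

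\subsection{Necessary conditions}

Call a scheme on the complete graph \textit{symmetric} if it commutes with permutations of the vertices.

\begin{observation}\label{obs:nec}
Let $q$ be symmetric and monotone. If $uv\in R$, then
\[
q_{uv}(R)\le \frac{1}{\max\{d_u,d_v\}},\qquad\text{and}\qquad
q_{uv}(R)\le\frac12-\frac{1}{2\ell_{uv}}\ \text{ if }\ell_{uv}<\infty ,
\]
where degrees and cycles are those of $R$.
\end{observation}

Indeed, if the state is a star or an odd cycle, symmetry gives all its edges the same share, and Fact 1 bounds that share. Monotonicity carries the bound to every larger state.

The vector $1/\max\{d_u,d_v\}$ satisfies (\ref{eq:D}), which is enough on a bipartite graph. In general it can violate odd-set constraints. There are exponentially many of these, and a repair made in one state has to persist in all larger ones. It is therefore useful to have a sufficient condition that can be checked edge by edge.

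\subsection{Approximate characterization}

Define the \textit{discount} of an edge by
\[
\alpha_{uv}:=1-\frac{1}{\max\{\ell_{uv},5\}} .
\]
A \textit{system of shares} is a family of numbers $a_{v,f}\ge0$, one for each vertex $v$ and edge $f\ni v$, with $\sum_{f\ni v}a_{v,f}\le1$ for all $v$.

\begin{proposition}\label{prop:approx}
Every $y\in P(H)$ satisfies (\ref{eq:D}) and puts total weight at most $1$ on each triangle. Conversely, suppose that $y\ge0$ has these two properties, and that for some system of shares
\begin{equation}\label{eq:discount}
y_{uv}\le\alpha_{uv}\cdot\frac{a_{u,uv}+a_{v,uv}}{2}\qquad\text{for all }uv\in H .
\end{equation}
Then $y\in P(H)$.
\end{proposition}

For instance, if $y$ satisfies (\ref{eq:D}) and the triangle constraints, the choice $a_{v,f}=y_f$ shows that $(\alpha_fy_f)_f$ is realizable. Other shares can do better, since slack at one endpoint can absorb the discount.

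\begin{proof}
Necessity is part of Fact 1. For the converse, I show by induction on $s=|S|$ that $y(H[S])\le\lfloor s/2\rfloor$.\footnote{The reduction to $2$-connected sets goes back to \cite{pe}.} This is trivial for $s=1$. It follows from (\ref{eq:D}) if $s$ is even, or if $H[S]$ is bipartite (sum over the smaller side). It follows by induction if $H[S]$ is disconnected.

Suppose that $s$ is odd and that a cut vertex $w$ separates the rest of $S$ into non-empty sets $S_1$ and $S_2$. Their sizes have the same parity. If both are even, add the bounds for $S_1\cup\{w\}$ and $S_2\cup\{w\}$. If both are odd, add the bounds for $S_1$ and $S_2$ and the constraint (\ref{eq:D}) at $w$.

It remains to treat $H[S]$ that is $2$-connected and not bipartite, with $s$ odd. If $s=3$ it is a triangle, so let $s\ge5$. Every edge $uv$ of $H[S]$ lies on an odd cycle inside $S$. To see this, take an odd cycle $C$ in $H[S]$, and suppose that it does not use $uv$. By Menger's theorem there are two disjoint, possibly trivial, paths from $\{u,v\}$ to $C$. The two arcs of $C$ between their ends have opposite parities, so one of them completes an odd cycle through $uv$. Hence $\alpha_{uv}\le1-1/s$ throughout $H[S]$. Summing (\ref{eq:discount}) gives $y(H[S])\le(1-1/s)\,s/2=(s-1)/2$.
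\end{proof}

\section{From states to schemes}

Equal shares $a_{v,f}=1/d_v$ lead to the following rule. For a simple graph $H$, let
\begin{equation}\label{eq:rule}
y_{uv}(H):=\min\left\{\frac1{d_u},\ \frac1{d_v},\ \frac{\alpha_{uv}}{2}\Big(\frac1{d_u}+\frac1{d_v}\Big)\right\},
\quad\text{capped at }\tfrac13\text{ if }\ell_{uv}=3 .
\end{equation}
By Proposition \ref{prop:approx}, $y(H)\in P(H)$. Each term of (\ref{eq:rule}) can only fall when edges are added, so $y_{uv}$ is decreasing in $H$.

It will help to isolate the loss relative to $1/\max\{d_u,d_v\}$. For integers $d,d'\ge1$ and odd $\ell\ge3$, put $s=\max\{\ell,5\}$ and
\[
\lambda_\ell(d,d'):=\one\{d,d'\ge3\}\,\frac{\big(d+d'-s|d-d'|\big)^+}{2s\,d\,d'},\qquad
\psi_\ell(d,d'):=\frac1{\max\{d,d'\}}-\lambda_\ell(d,d'),
\]
with $\lambda_\infty=0$. If $\ell_{uv}<\infty$ then both degrees are at least $2$. If exactly one of them equals $2$, neither the discount nor the cap lowers (\ref{eq:rule}). Thus, with $\ell=\ell_{uv}$,
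\begin{equation}\label{eq:split}
y_{uv}=\psi_\ell(d_u,d_v)-\frac{\one\{d_u=d_v=2\}}{2\ell}.
\end{equation}
The function $\psi_\ell$ is decreasing in each argument: it equals the minimum in (\ref{eq:rule}) when $d,d'\ge3$, and equals $1/\max\{d,d'\}$ otherwise. Note also that
\begin{equation}\label{eq:lambda}
\lambda_3=\lambda_5,\qquad \lambda_\ell\le\frac{k}{\ell}\,\lambda_k\ \ (5\le k\le\ell),\qquad
\lambda_\ell(d,d')\le\frac1{s\max\{d,d'\}} .
\end{equation}

The \textit{discounted scheme} proceeds as follows.
\begin{enumerate}
\item Each active edge $f$ with $x_f>0$ independently draws a count $N_f$. It equals $k\ge1$ with probability $e^{-x_f}x_f^{k-1}/k!$, and $0$ with the remaining probability. All other edges get $N_f=0$.
\item For each pair of vertices, let $N_{uv}$ be the sum of the counts of the edges joining them. Let $H$ be the simple graph of pairs with $N_{uv}\ge1$.
\item Draw a matching of $H$ with marginals $y(H)$. For each pair $uv$ in it, choose one edge $f$ joining $u$ and $v$, with probabilities $N_f/N_{uv}$.
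\end{enumerate}
Write $x_{uv}$ for the sum of $x_f$ over the edges joining $u$ and $v$. Ex ante, the $N_f$ are independent Poisson$(x_f)$, so the $N_{uv}$ are independent Poisson$(x_{uv})$.

\begin{lemma}\label{lem:interim}
The discounted scheme is monotone. If $f$ joins $u$ and $v$ and $x_f>0$, then
\[
Q_f=\varphi(x_{uv})\;\E[\,y_{uv}(H)\mid uv\in H\,].
\]
\end{lemma}

\begin{proof}
Given the counts, $f$ is chosen with probability $y_{uv}(H)N_f/N_{uv}$, read as $0$ if $N_f=0$. If $f\in R\subseteq R'$, use the same counts on $R$ in both states. Passing to $R'$ only enlarges $H$ and $N_{uv}$, which proves monotonicity. Given all the pair totals, the mean of $N_f/N_{uv}$ is $x_f/x_{uv}$ whenever $N_{uv}\ge1$. So $f$ is chosen with ex-ante probability $(x_f/x_{uv})(1-e^{-x_{uv}})\,\E[y_{uv}\mid uv\in H]$. Divide by $x_f$.
\end{proof}

\section{Guarantees for general matchings}\label{sec:main}

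Much of the work since \cite{bz} has dropped monotonicity. \cite{mmg} give a $0.474$-balanced random-order scheme for general graphs. \cite{nv} obtain $0.509$ for bipartite graphs, and $0.544$ for general graphs in the limit where all $x_f$ vanish. These last two numbers exceed $\beta(1)$, so they cannot be matched by monotone schemes. Other recent work concerns online arrival \citep{ann}. For monotone schemes on general graphs, the result is the following.

\begin{theorem}\label{thm:main}
For every graph $G$, every $b\in(0,1]$ and every $x\in bP(G)$, the discounted scheme is monotone and
\begin{enumerate}[i.]
\item $\beta(b)$-balanced if $b\le2/3$;
\item $(\beta(b)-0.0032)$-balanced in all cases.
\end{enumerate}
Consequently $c^*(b)=\beta(b)$ for $b\le2/3$, and $c^*(1)\ge0.473$.
\end{theorem}

\subsection{Discussion of Theorem \ref{thm:main}}

Part i may be surprising, since the scheme gives up probability on odd cycles and still attains the bipartite optimum. The reason is that it has a surplus. The benchmark $\beta(b)$ counts the competing requests at a vertex with multiplicity, whereas the degrees of $H$ count each neighbor once. This is worth an amount proportional to $\sum_wx_{uw}^2+\sum_wx_{vw}^2$ to the pair $uv$. The probability that $uv$ closes a cycle of a given length is bounded by the same sum of squares. At low loads, long cycles are geometrically unlikely, and the surplus pays for all lengths. At full load I use it for lengths $3$ and $5$, and bound the rest directly.

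\begin{remark}
The proof uses only the inequalities $\sum_wx_{vw}\le b$, and not the odd-set constraints on $x$. The rule $y(H)$ is computable in polynomial time, because $\ell_{uv}-1$ is the length of a shortest even path from $u$ to $v$ \citep{lp}. So is a lottery with these marginals \citep{gls}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a pair $uv$ with $\delta:=x_{uv}>0$, put $m:=b-\delta$, and condition on $uv\in H$. Since $y_{uv}$ is decreasing in $H$, I may attach a new pendant pair to each of $u$ and $v$ and assume that
\[
\sum_{w\ne v}x_{uw}=\sum_{w\ne u}x_{vw}=m .
\]
Below, $w$ and $w'$ range over vertices other than $u$ and $v$. Let $A=d_u-1$ and $B=d_v-1$, and let $A^*=\sum_wN_{uw}$ and $B^*=\sum_wN_{vw}$. Then $A\le A^*$ and $B\le B^*$, and both starred variables are Poisson$(m)$. Let $H'$ be $H$ with $u$ and $v$ deleted. The counts at $u$, the counts at $v$, and $H'$ are independent. The probability that $w$ is the only neighbor of $u$ besides $v$ is
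\begin{equation}\label{eq:only}
e^{-m}\,x_{uw}\,\zeta(x_{uw}).
\end{equation}
For a function $h$ on $[0,m]$, write
\[
\langle h\rangle:=\frac{e^{-2m}}{2}\sum_w\Big(x_{uw}^2\,h(x_{uw})+x_{vw}^2\,h(x_{vw})\Big),
\]
so that
\begin{equation}\label{eq:mass}
\langle1\rangle\le m^2e^{-2m}\le e^{-2}.
\end{equation}
Finally, define the \textit{loss}
\[
L:=\frac{\one\{A=B=1\}}{2\ell_{uv}}+\lambda_{\ell_{uv}}(A^*+1,B^*+1),
\]
which is zero if $\ell_{uv}=\infty$. The first step measures the surplus.

\begin{lemma}\label{lem:surplus}
$\E[y_{uv}]\ge\beta(m)+\langle\Gamma\rangle-\E[L]$, where
\[
\Gamma(t):=(1+m)\left(\frac16+\frac m{12}+\frac{m^2}{40}+\frac{m^3}{180}-\frac{tm}{100}\right).
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_{\ell_{uv}}$. I claim that
\[
\psi(A+1,B+1)-\psi(A^*+1,B+1)\ \ge\ \one\{B\le1\}\left(\frac1{1+A}-\frac1{1+A^*}\right).
\]
If $B\ge2$ or $A=A^*$, this holds because $\psi$ is decreasing. Otherwise $A^*>A\ge1\ge B$, and it holds with equality. In the same way,
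\[
\psi(A^*+1,B+1)-\psi(A^*+1,B^*+1)\ \ge\ \one\{A^*\le1\}\left(\frac1{1+B}-\frac1{1+B^*}\right).
\]
Each indicator is independent of the term it multiplies, and has mean at least $(1+m)e^{-m}$. By (\ref{eq:split}) and (\ref{eq:beta}),
\[
\E[y_{uv}]\ge\beta(m)-\E[L]+(1+m)e^{-m}(D_u+D_v),
\]
where $D_u:=\E[1/(1+A)-1/(1+A^*)]$ and $D_v$ is defined likewise.

To bound $D_u$, let $\varepsilon_t(s):=(1-s)e^{-ts}+se^{t(1-s)}-1$. Then
\[
\E[s^{A^*}]=e^{-m}e^{ms},\qquad \E[s^{A}]=e^{-m}e^{ms}\prod_w\big(1+\varepsilon_{x_{uw}}(s)\big).
\]
Since $e^r\ge1+r+r^2/2+r^3/6$ for all real $r$, for $s,t\in[0,1]$ we have
\[
\varepsilon_t(s)\ge\frac{t^2}{2}\,s(1-s)\Big(1+\frac{t(1-2s)}3\Big)\ge0 .
\]
Therefore $D_u=\int_0^1\E[s^A-s^{A^*}]\,ds\ge e^{-m}\sum_w\int_0^1e^{ms}\varepsilon_{x_{uw}}(s)\,ds$. Keeping four terms of the series for $e^{ms}$ gives
\[
\int_0^1e^{ms}\varepsilon_t(s)\,ds\ge\frac{t^2}2\left[\frac16+\frac m{12}+\frac{m^2}{40}+\frac{m^3}{180}-\frac t3\Big(\frac m{60}+\frac{m^2}{120}+\frac{m^3}{420}\Big)\right].
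\]
The subtracted term is at most $tm/100$. The same argument applies to $D_v$.
\end{proof}

The second step bounds the loss from each cycle length in the same units. Let
\[
\Lambda:=\frac{m^2}{15}+0.035\,m^3 ,
\]
and let $\tau$ be either of the functions $\tau_1(t):=\zeta(b)$ and $\tau_2(t):=1+0.36b+0.72t$. Define
\[
C_3(t):=\frac{\tau(t)}6+\Lambda,\qquad
C_\ell(t):=\frac{b^{\ell-4}(b-t)}{2\ell}\big(\zeta(t)^2+10\Lambda\big)\quad(\ell\ge5).
\]

\begin{lemma}\label{lem:short}
For every odd $\ell\ge3$, $\E[L\,\one\{\ell_{uv}=\ell\}]\le\langle C_\ell\rangle$.
\end{lemma}

\begin{proof}
Let $K(w,w')$ be the expected number of paths with $\ell-3$ edges from $w$ to $w'$ in $H'$. For $\ell=3$ this is the identity matrix. If $\ell_{uv}=\ell$, such a path joins a neighbor of $u$ to a neighbor of $v$. By (\ref{eq:only}), the first term of $L$ contributes at most
\[
\frac{e^{-2m}}{2\ell}\sum_{w,w'}x_{uw}\zeta(x_{uw})\,x_{vw'}\zeta(x_{vw'})\,K(w,w').
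\]
For the second term, bound $\one\{\ell_{uv}=\ell\}$ by the sum over $w,w'$ of $N_{uw}N_{vw'}$ times the number of such paths. By Fact 3, the contribution is at most
\[
\E[\lambda_\ell(A^*+2,B^*+2)]\sum_{w,w'}x_{uw}x_{vw'}K(w,w').
\]
Now
\[
e^{2m}\,\E[\lambda_5(A^*+2,B^*+2)]=\sum_{j,k\ge1}\frac{m^{j+k}}{j!\,k!}\,\lambda_5(j+2,k+2).
\]
The terms with $j+k\le6$ sum to $m^2/15+m^3/60+m^4/80+m^5/300+m^6/900$. In the others $\lambda_5\le1/30$ by (\ref{eq:lambda}), so they sum to at most $\frac{m^3}{30}\sum_{n\ge7}2^n/n!<0.0012\,m^3$. The total is at most $\Lambda$. By (\ref{eq:lambda}), the corresponding sum for $\lambda_\ell$ is at most $\Lambda$ if $\ell=3$, and at most $5\Lambda/\ell$ if $\ell\ge5$.

Let $\ell\ge5$. The matrix $K$ is symmetric. Each pair is in $H$ with probability at most its $x$-value, so summing over a path one edge at a time gives
\[
\sum_{w'}K(w,w')\le\big(b-\max\{x_{uw},x_{vw}\}\big)\,b^{\ell-4}.
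\]
Applying $rr'\le(r^2+r'^2)/2$ to each term of the two double sums gives $\langle C_\ell\rangle$.

Let $\ell=3$, and write $t=x_{uw}$ and $t'=x_{vw}$, so that $t+t'\le b$. It suffices to show that
\[
tt'\zeta(t)\zeta(t')\le\tfrac12\big(t^2\tau(t)+t'^2\tau(t')\big).
\]
Increasing functions of a uniform variable are positively correlated, so $\zeta(t)\zeta(t')\le\zeta(t+t')\le\zeta(b)$. This settles $\tau_1$. For $\tau_2$, convexity gives $\zeta(r)\le1+0.72r$ on $[0,1]$, so $\zeta(t+t')\le1+0.36b+0.36(t+t')$. Now use $tt'(t+t')\le t^3+t'^3$.
\end{proof}

The third step is a bound for long cycles that does not use the surplus.

\begin{lemma}\label{lem:long}
$\E[L\,\one\{\ell_{uv}\ge7\}]\le0.0032$.
\end{lemma}

\begin{proof}
Let $s_1:=1-e^{-1}$ and $s_2:=1-e^{-s_1}=0.46853\ldots$ Let $\sigma(w)$ be the probability that some two-edge path of $H'$ starts at $w$. For each $z$, the event that $wz\in H'$ and $z$ has another neighbor in $H'$ is increasing. Its probability is at most $s_1(1-e^{-x_{wz}})\le1-e^{-s_1x_{wz}}$. By Harris's inequality,
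\[
\sigma(w)\le1-e^{-s_1(1-t)}\le s_2\,(1-t/2)\qquad\text{for }t\in\{x_{uw},x_{vw}\}.
\]
The last step holds because the middle expression is concave in $t$, with value $s_2$ and slope $-s_1(1-s_2)<-s_2/2$ at $t=0$. Comparing power series gives $\zeta(t)\le1/(1-t/2)$, so $\zeta(t)\sigma(w)\le s_2$.

If $7\le\ell_{uv}<\infty$, a path of $H'$ with at least four edges joins a neighbor of $u$ to a neighbor of $v$. Its first two and last two edges are disjoint, so the BK inequality applies. By (\ref{eq:only}), the first term of $L$ contributes at most
\[
\frac{e^{-2m}}{14}\sum_{w,w'}x_{uw}\zeta(x_{uw})\sigma(w)\;x_{vw'}\zeta(x_{vw'})\sigma(w')\le\frac{e^{-2}s_2^2}{14}<0.00213 .
\]

The second term is at most $\lambda_7(A^*+1,B^*+1)$. This vanishes unless $A^*=B^*=2$ or $A^*,B^*\ge3$. For $j\ge1$ we have $\Prob(A^*=j)\le e^{-1}/j!$. In the first case $\lambda_7=1/21$, and $u$ and $v$ each have at most two neighbors in $H'$. By the BK and Harris inequalities, this case contributes at most
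\[
\frac1{21}\cdot\frac{e^{-2}}4\cdot\big(1-(1-s_2)^2\big)^2<0.00083 .
\]
In the second case $\lambda_7\le1/28$, and the contribution is at most $e^{-2}(e-5/2)^2/28<0.00024$. The three bounds sum to $0.0032$.
\end{proof}

It remains to compare surplus and loss. This is a calculation with polynomials, carried out in Appendix \ref{app:arith}.

\begin{lemma}\label{lem:arith}
Let $0\le t\le m\le b\le1$ and $\delta=b-m$.
\begin{enumerate}[i.]
\item If $b\le2/3$ and $\tau=\tau_1$, then $\sum_{\ell\ge3\text{ odd}}C_\ell(t)-\Gamma(t)\le0.35\,\delta$.
\item If $b\ge2/3$ and $\tau=\tau_2$, then $C_3(t)+C_5(t)-\Gamma(t)\le0.232\,\delta-0.01$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ join $u$ and $v$. By Lemma \ref{lem:interim}, $Q_f=\varphi(\delta)\E[y_{uv}]$, and $\varphi(\delta)\le1$.

Suppose that $b\le2/3$. Lemmas \ref{lem:surplus}, \ref{lem:short} and \ref{lem:arith}, together with (\ref{eq:mass}), give $\E[y_{uv}]\ge\beta(m)-0.35e^{-2}\delta$. By Lemma \ref{lem:beta},
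\[
Q_f\ge\beta(b)+\big(0.09-0.35e^{-2}\big)\delta\ge\beta(b).
\]

Suppose that $b\ge2/3$. Use Lemma \ref{lem:short} for $\ell=3,5$ and Lemma \ref{lem:long} for the other lengths. This gives
\[
\E[y_{uv}]\ge\beta(m)-e^{-2}(0.232\,\delta-0.01)^+-0.0032 .
\]
By Lemma \ref{lem:beta}, $\varphi(\delta)\beta(m)\ge\beta(b)+0.0228\,\delta+0.0198\,\delta^2$. Moreover,
\[
0.0228\,\delta+0.0198\,\delta^2-e^{-2}(0.232\,\delta-0.01)\ \ge\ 0.0198\,\delta^2-0.0086\,\delta+0.00135,
\]
and this quadratic is positive, since its discriminant is negative. Hence $Q_f\ge\beta(b)-0.0032$.

The matching upper bound $c^*(b)\le\beta(b)$ is Example 2.
\end{proof}

\section{The limits of monotonicity at full load}

One might hope that a better discount, or a better analysis, would remove the error term in Theorem \ref{thm:main}. It can perhaps be reduced, but it cannot be removed.

\begin{theorem}\label{thm:gap}
There is $b_1<1$ such that $c^*(b)<\beta(b)$ for all $b\in[b_1,1]$. In particular, $0.473\le c^*(1)<\beta(1)$.
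\end{theorem}

The example is a large complete graph. There, finite size can raise the guarantee above $\beta(b)$ by only $O(1/n)$. By Observation \ref{obs:nec}, odd cycles of length $\ell$ lower it by an amount of order $b^{\ell}/(\ell n)$. At $b=1$ these amounts are not summable.

\begin{proof}
Let $n$ be even and $G=K_n$, and set $x_f=p:=b/(n-1)$ for all $f$. This is $b$ times the average of the perfect matchings, so $x\in bP(G)$. Averaging a monotone $c$-balanced scheme over all permutations of the vertices preserves both properties. So we may assume that the scheme is symmetric.

Condition on $uv\in R$, and let $A=d_u-1$ and $B=d_v-1$, with degrees now taken in $R$. By Observation \ref{obs:nec},
\begin{equation}\label{eq:upper}
c\le\E\left[\frac1{1+\max\{A,B\}}\right]-\E\left[\frac{\one\{A=B=1\}}{2\ell_{uv}}\right].
\end{equation}
The variables $A$ and $B$ are independent Binomial$(n-2,p)$. By \cite{lecam}, each is within total variation distance $(n-2)p^2\le p$ of Poisson$(b-p)$, and hence within $2p$ of Poisson$(b)$. So the first term in (\ref{eq:upper}) is at most $\beta(b)+4p$.

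For the second term, fix an integer $J$ and let $n\to\infty$. With probability $b^2e^{-2b}+o(1)$, we have $A=B=1$ and the two neighbors $w,w'$ are distinct. The graph on the vertices other than $u,v$ is independent of this event. In it, the expected number of $w$--$w'$ paths with $j\le J$ edges is $(1+o(1))\,b^j/n$.

The union of two distinct $w$--$w'$ paths is connected and contains a cycle. If it has $k$ vertices besides $w$ and $w'$, it has at least $k+2$ edges. So the expected number of pairs of distinct paths with at most $J$ edges each is $O(n^{-2})$. It follows that, with probability $(1+o(1))\,b^j/n$, there is exactly one $w$--$w'$ path with at most $J$ edges and it has $j$ edges. These events are disjoint for different $j$, and for even $j$ they imply $\ell_{uv}\le j+3$. Thus
\[
c\le\beta(b)+\frac1n\left(4b-e^{-2b}\sum_{\substack{2\le j\le J\\ j\text{ even}}}\frac{b^{j+2}}{2(j+3)}+o(1)\right).
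\]
At $b=1$ the sum is unbounded in $J$. Choose $J$ so that the limit of the bracket is negative at $b=1$. By continuity it is negative on some interval $[b_1,1]$. For each $b$ in this interval, a large enough $n$ gives an upper bound on $c^*(b)$ that is strictly below $\beta(b)$.
\end{proof}

The exact value of $c^*(1)$ remains open, as does the largest load at which $c^*(b)=\beta(b)$. By Theorems \ref{thm:main} and \ref{thm:gap}, the supremum of such loads lies in $[2/3,1)$.

\section{Application: submodular objectives}

Balancedness alone controls a designer's payoff when it is additive across requests. Monotonicity extends the guarantee to objectives with diminishing returns, such as the number of distinct groups served. The argument is due to \cite{cvz}; I include it because it is short.

\begin{corollary}
Let $W:2^E\to\mathbb{R}_+$ be increasing and submodular, with $W(\varnothing)=0$. Let $x\in P(G)$, and let $M\subseteq R$ be the matching chosen by the discounted scheme. Then $\E[W(M)]\ge0.473\,\E[W(R)]$.
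\end{corollary}

\begin{proof}
Order the edges, and let $\Delta_f(R)\ge0$ be the marginal value of $f$ given the active edges that precede it. Then $W(R)=\sum_{f\in R}\Delta_f(R)$, and submodularity gives $W(M)\ge\sum_{f\in M}\Delta_f(R)$. Conditional on $f\in R$, both $q_f(R)$ and $\Delta_f(R)$ are decreasing in $R$. By Harris's inequality,
\[
\E[q_f\Delta_f\mid f\in R]\ge Q_f\,\E[\Delta_f\mid f\in R].
\]
Multiply by $x_f$, sum over $f$, and apply Theorem \ref{thm:main}.
\end{proof}

The same use of Harris's inequality covers additional constraints. If another downward-closed constraint has a monotone $c'$-balanced scheme at $x$, run the two schemes independently and grant the requests chosen by both. The resulting scheme is monotone and $0.473\,c'$-balanced.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:beta}}\label{app:beta}

Let $X,Y$ be as in (\ref{eq:beta}), and let $p_j=\Prob(X=j)$, so that $b\,p_j/(j+1)=p_{j+1}$. Split the expectation in (\ref{eq:beta}) according to whether $X\ge Y$. This gives
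\[
b\beta(b)=\Prob(X\ge Y+1)+\Prob(Y\ge X+2)=1-\Prob(Y-X\in\{0,1\}).
\]
Hence
\[
b\beta(b)=1-e^{-2b}\sum_{k\ge0}\Big(\frac{b^{2k}}{k!^2}+\frac{b^{2k+1}}{k!\,(k+1)!}\Big),\qquad
\big(b\beta(b)\big)'=e^{-2b}\sum_{k\ge0}\frac{b^{2k}}{k!\,(k+1)!}.
\]
These series give $\beta(1)=0.47622\ldots$, $\omega(1)=0.02284\ldots$ and $\omega(2/3)=0.0916\ldots$

The characteristic function of $Y-X$ is $e^{-2b(1-\cos\theta)}$. By Fourier inversion,
\[
\beta(b)=\frac1{\pi b}\int_0^\pi(1+\cos\theta)\big(1-e^{-2b(1-\cos\theta)}\big)d\theta
=\frac2\pi\int_0^\pi\sin^2\theta\;\varphi\big(2b(1-\cos\theta)\big)\,d\theta .
\]
So $\beta$ is a mixture of decreasing exponentials in $b$, and is therefore decreasing and log-convex. Thus $\rho:=-\beta'/\beta$ is decreasing. Since $\rho(1)>1/2$, the function $\omega=\beta\cdot(\rho-1/2)$ is positive and decreasing on $(0,1]$.

Log-convexity also gives $\beta(b-\delta)\ge\beta(b)e^{\rho(b)\delta}$, while
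\[
\varphi(\delta)=e^{-\delta/2}\,\frac{\sinh(\delta/2)}{\delta/2}\ge e^{-\delta/2}\Big(1+\frac{\delta^2}{24}\Big).
\]
Multiply these two inequalities and use $e^{(\rho(b)-1/2)\delta}\ge1+(\rho(b)-1/2)\delta$. \hfill$\square$

\section{Proof of Lemma \ref{lem:arith}}\label{app:arith}

The power series of $\zeta(t)^2$ begins $1+t$ and has positive coefficients. The remaining coefficients sum to $(e-1)^2-2<1$. So on $[0,1]$,
\begin{equation}\label{eq:zeta}
1+t\le\zeta(t)^2\le1+t+t^2,\qquad(1-t)\,\zeta(t)^2\le1-t^3 .
\end{equation}
Expanding the definition of $\Gamma$,
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\frac16+\frac m4+\frac{13m^2}{120}+\frac{11m^3}{360}+\frac{m^4}{180}-\frac{tm(1+m)}{100}.
\end{equation}

\vst
\noindent\textit{Proof of part i.} Since $b-t\le b(1-t)$, (\ref{eq:zeta}) gives $C_\ell(t)\le(1+10\Lambda)\,b^{\ell-3}/(2\ell)$ for $\ell\ge5$. For $b\le2/3$,
\[
\sum_{\ell\ge5\text{ odd}}\frac{b^{\ell-3}}{2\ell}\le\frac{b^2}{10}+\frac{b^4}{14(1-b^2)}\le0.16\,b^2,
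\]
and
\[
\zeta(b)\le1+\frac b2+\frac{b^2}{6(1-b/4)}\le1+\frac b2+\frac{b^2}5 .
\]
As $1.6\,b^2\le0.72$, it follows that
\[
\sum_\ell C_\ell(t)\le\frac16+\frac b{12}+0.2\,b^2+1.72\,\Lambda\le\frac16+\frac b{12}+0.2\,b^2+0.115\,m^2+0.061\,m^3 .
\]
By (\ref{eq:Gamma}) and $t\le m$, we have $\Gamma(t)\ge1/6+m/4+0.098\,m^2+0.02\,m^3$. Substituting $b=m+\delta$ and $b^2\le m^2+4\delta/3$ gives
\[
\sum_\ell C_\ell(t)-\Gamma(t)\le0.35\,\delta-m\Big(\frac16-0.217\,m-0.041\,m^2\Big).
\]
The last bracket is positive for $m\le2/3$.

\vst
\noindent\textit{Proof of part ii.} We have
\[
C_3(t)=\frac16+0.06+0.12\,t+\Lambda-0.06(1-b).
\]
Next, $b(b-t)=(1-t)-(1-b)(1+b-t)$, and $(1+b-t)(1+t)\ge1+b\ge5/3$. So by (\ref{eq:zeta}),
\[
C_5(t)=b(b-t)\Big(\frac{\zeta(t)^2}{10}+\Lambda\Big)\le\frac{1-t^3}{10}+(1-t)\Lambda-\frac{1-b}6 .
\]
Put $\kappa:=0.12-\Lambda+m(1+m)/100$, which lies in $[0,0.14]$. By (\ref{eq:Gamma}),
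\begin{align*}
C_3(t)+C_5(t)-\Gamma(t)\le{}&0.16+2\Lambda-\frac m4-\frac{13m^2}{120}-\frac{11m^3}{360}-\frac{m^4}{180}\\
&+\kappa t-\frac{t^3}{10}-0.2266\,(1-b).
\end{align*}
We have $\kappa t-t^3/10\le\kappa/2$. This is clear for $t\le1/2$. For $t>1/2$ it holds because $t^3/(10(t-1/2))$ has minimum value $27/160>0.14$. Substituting for $\kappa$ and $\Lambda$, the terms other than $-0.2266(1-b)$ sum to at most
\[
0.22-0.245\,m-\frac{m^2}{300}+0.022\,m^3-\frac{m^4}{180}\ \le\ 0.22-0.245\,m+m\cdot m^2\Big(0.0187-\frac m{180}\Big).
\]
The function $m^2(0.0187-m/180)$ is increasing on $[0,1]$, and is below $0.0132$ at $m=1$. So the sum is at most $0.22-0.2318\,m=0.2318(1-m)-0.0118$. Finally, $1-m=\delta+(1-b)$ and $1-b\le1/3$, so
\[
C_3(t)+C_5(t)-\Gamma(t)\le0.2318\,\delta+0.0052\,(1-b)-0.0118\le0.232\,\delta-0.01 .
\]
\hfill$\square$

\end{document}
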